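\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Av}{\mathbb A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\dr}{\mathscr L}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\Diag}{\operatorname{Diag}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal rates and the critical exponent for the DSCS model]{Optimal flocking rates and the critical exponent for the Cucker-Smale model with delay and noise}
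\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove mean-square flocking estimates, uniform in the number of agents, for the delayed stochastic Cucker-Smale model with weight $(1+r^2)^{-\beta/2}$. Ha, Wang, Wu and Zeng treated $\beta<1$ with delay $\tau$ and noise intensity $\sigma$ small in terms of the moment order $p$, and left $\beta=1$ open. For $0<\beta<1$ we replace smallness by the explicit condition $2\tau+\sigma<2$. We obtain the endpoint rate $t^{-(p-2)(1-\beta)/\beta}$ for all $p>2$, and spatial cohesion for all $p\ge 2/(1-\beta)$. Both results are optimal. For $\beta=1$ and data with exponential velocity moments, we prove mean-square flocking with rate $t^{-\gamma}$, $\gamma>2$, whenever $\gamma(\sigma+\tau^2)$ is below an absolute constant. Here a restriction on the noise is necessary: for every delay, mean-square flocking can fail for deterministic data once $\sigma>1/\pi$.
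\end{abstract}

\keywords{Cucker-Smale model, critical exponent, dispersion, multiplicative noise, time-delay}
\subjclass[2020]{60H10, 34K50, 60K35}
\maketitle

\section{Introduction}\label{sec:1}
A group of moving agents can reach a common velocity without a leader, if each agent relaxes toward the velocities of the others. In the Cucker-Smale (CS) model \cite{CS}, two agents at distance $r$ interact with the weight
\[
\omega(r)=(1+r^2)^{-\beta/2},\qquad \beta\ge0 .
\]
Without delay and noise, every configuration flocks exactly in the long-range regime $\beta\le1$; see \cite{CS,HL}. For deterministic reaction delays we refer to \cite{HM}.

We consider the delayed stochastic Cucker-Smale (DSCS) model of Erban, Haskovec and Sun \cite{EHS}, in the form used in \cite{HWWZ}:
\begin{equation}\label{model}
\begin{cases}
\dd x^i_t=v^i_t\dd t,\qquad t\ge0,\quad i\in[N]:=\{1,\dots,N\},\\[2pt]
\dd v^i_t=F^i_{t-\tau}\dd t+\sqrt{\sigma^i}\,\Diag(F^i_{t-\tau})\dd B^i_t,\\[2pt]
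\displaystyle F^i_t:=\frac1N\sum_{j=1}^N\omega(|x^i_t-x^j_t|)(v^j_t-v^i_t).
\end{cases}
\end{equation}
Here $x^i_t,v^i_t\in\R^d$, the delay is $\tau\ge0$, and $0\le\sigma^i\le\sigma$. The $B^i$ are independent standard $\R^d$-valued $(\mathcal F_t)$-Brownian motions. A history is prescribed on $[-\tau,0]$. With bars denoting averages over agents, we set
\[
\cE(t):=\E\Big[\frac1N\sum_{i}|v^i_t-\bar v_t|^2\Big],\qquad
\mathcal X(t):=\E\Big[\frac1N\sum_{i}|x^i_t-\bar x_t|^2\Big].
\]
\begin{definition}[\cite{HWWZ}]
A solution exhibits mean-square flocking if $\cE(t)\to0$ (velocity alignment) and $\sup_{t\ge0}\mathcal X(t)<\infty$ (spatial cohesion).
\end{definition}

The analysis in \cite{EHS} assumes a uniform spectral gap. Ha, Wang, Wu and Zeng \cite{HWWZ} removed this assumption for $\beta<1$. They proved mean-square flocking at a polynomial rate, uniformly in $N$, for histories with $p$-th moments. Their bounds on $\tau$ and $\sigma$ depend on $p$, and $p$ must tend to infinity as $\beta\uparrow1$. They state the case $\beta=1$ as an open problem. This leads to two questions.
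\begin{quote}
\begin{itemize}
\item (Q1): What are the optimal rate and the optimal moment condition? Do they hold in an explicit range of $(\tau,\sigma)$ that is independent of $p$ and $\beta$?
\item (Q2): Does mean-square flocking hold at $\beta=1$, uniformly in $N$?
\end{itemize}
\end{quote}

For (Q1), we show that if $2\tau+\sigma<2$ and $0<\beta<1$, then
\[
\cE(t)\lesssim(1+t)^{-(p-2)(1-\beta)/\beta}\quad(p>2),\qquad
\sup_{t}\mathcal X(t)\lesssim1\quad\Big(p\ge\frac2{1-\beta}\Big)
\]
(Theorem \ref{T:A}). Neither the rate nor the range of $p$ for cohesion can be improved (Theorem \ref{T:C}).

The answer to (Q2) depends on the noise. It is positive for small $\sigma+\tau^2$, with decay exponents up to the order $1/(\sigma+\tau^2)$ (Theorem \ref{T:B}). It is negative for $\sigma>1/\pi$, whatever the delay (Theorem \ref{T:C}). Thus cohesion at the critical exponent can fail inside the region $2\tau+\sigma<2$, where the energy is dissipated.

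The main difficulty is that the It\^o correction in the $p$-th moment is of order $p^2\sigma$, while the dissipation is of order $p$. We overcome it by using the motion of the positions. For pairs with comparable velocities, $|v|^p$ is nearly quadratic, and the threshold for the energy suffices. Pairs with very different velocities separate quickly, after which their noise variance, of order $\omega^2$, is small compared with their dissipation, of order $\omega$. At $\beta=1$ an agent of speed $K$ travels a distance of about $e^K$, so exponential moments are needed. For these we construct an interaction functional that is a subsolution of the consensus equation for each individual agent.

Section \ref{sec:2} recalls earlier work and states the results. Section \ref{sec:3} treats the energy and Section \ref{sec:4} the higher moments. Theorems \ref{T:A}, \ref{T:B} and \ref{T:C} are proved in Sections \ref{sec:5}, \ref{sec:6} and \ref{sec:7}. Section \ref{sec:8} lists what remains open.

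\medskip
\noindent\textbf{Gallery of Notations:} We write $\Av_i=\frac1N\sum_i$, $\Av_{ij}=\Av_i\Av_j$ and $\jp{x}=(1+|x|^2)^{1/2}$. For a quantity $z^i$ attached to the agents, $z^{ij}:=z^i-z^j$. We put $\omega^{ij}:=\omega(|x^{ij}|)$. The symbols $\bE:=\E\Av_{ij}$ and $\bP$ denote expectation and probability when the pair $(i,j)$ is also drawn uniformly. Thus $\cE=\frac12\bE|v^{ij}|^2$ and $\mathcal X=\frac12\bE|x^{ij}|^2$. The drift of an It\^o process $Y$ is denoted by $\dr Y$. Except in Section \ref{sec:7}, the constants $c,C>0$ are independent of $N$ and $t$. Finally,
\[
\Psi(r):=\int_0^r\omega(|s|)\dd s\quad(r\in\R),\qquad
\ell(t):=\begin{cases}(3+t)^{(1-\beta)/\beta},&0<\beta<1,\\ \log(3+t),&\beta=1,\end{cases}
\]
and $\eta:[0,\infty)\to[0,1]$ is a fixed smooth function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\section{Preliminaries}\label{sec:2}
\subsection{The DSCS model}
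Histories are always $\mathcal F_0$-measurable and continuous, with square-integrable supremum norm. Then \eqref{model} has a unique global strong solution, whose supremum norm on each bounded interval is square-integrable \cite[Theorem 2.1]{HWWZ}.

If $Y\ge0$ is an It\^o process and $\dr Y\le b-a$ with $a,b\ge0$, then localization and Fatou's lemma give
\begin{equation}\label{loc}
\E\Big[Y_t+\int_s^ta\dd r\,\Big|\,\mathcal F_s\Big]\le Y_s+\E\Big[\int_s^tb\dd r\,\Big|\,\mathcal F_s\Big].
\end{equation}
We remove the delay from the drift by setting
\begin{equation}\label{shift}
e^i_t:=\int_{t-\tau}^tF^i_s\dd s,\quad u^i:=v^i+e^i,\quad\text{so that}\quad
\dd u^i_t=F^i_t\dd t+\sqrt{\sigma^i}\,\Diag(F^i_{t-\tau})\dd B^i_t .
\end{equation}
By symmetry of the weights, $\bar F=\bar e=0$.

\subsection{Previous results}
\begin{theorem}[{\cite[Theorem 2.3]{HWWZ}}]\label{T:old}
Let $0\le\beta<1$, $p\ge4$ and $p>2/(1-\beta)$. Suppose that $\E\sup_{[-\tau,0]}\Av_i(|x^i-\bar x|^p+|v^i-\bar v|^p)$ is bounded uniformly in $N$. There are $\sigma_*(p),\tau_*(p)>0$ such that, for $\sigma\le\sigma_*(p)$, $\tau\le\tau_*(p)$ and $\gamma>0$ with $\gamma\beta<(p-2)(1-\beta)$,
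\[
\cE(t)\le C_\gamma(1+t)^{-\gamma},\qquad \sup_t\mathcal X(t)\le C.
\]
\end{theorem}
The thresholds constructed there satisfy $\sigma_*(p)<1$ and $\tau_*(p)\le1/144$. The proof uses the time-varying effective regions of Ha and Wang \cite{HW}, and Lemma \ref{L:region} below is a pairwise version of that method. For the kinetic CS equation without delay or noise, Markou \cite{Ma} proved cohesion from a second spatial moment and a velocity moment of order $p>2/(1-\beta)$. His theorem covers neither the endpoint nor $\beta=1$.

We borrow three further ideas. Degenerate Lyapunov functionals of the type used in Section \ref{sec:3} were applied by Zong, Li and Zhang \cite{ZLZ} to linear consensus on a fixed graph, with a condition analogous to $2\tau+\sigma<2$. Our position-velocity correctors are modeled on Bony's functional \cite{Bo} and on kinetic interaction Morawetz functionals \cite{Mo}. The martingale in Section \ref{sec:7} is a stochastic version of the conserved quantity of the CS model on the line \cite{HKPZ}.

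\subsection{Main results}
We use the following framework.
\begin{itemize}
\item $(\mathcal F1)$: The parameters satisfy $0<\beta\le1$ and $2\tau+\sigma<2$.
\item $(\mathcal F2)$: For some $p>2$ and $M<\infty$,
\[
\sup_{-\tau\le s\le0}\bE|v^{ij}_s|^p\le M,\qquad \bE\,\Psi(|x^{ij}_0|)^p\le M .
\]
\end{itemize}
For $\beta<1$ the last condition is a spatial moment of order $p(1-\beta)$ only. In the next two statements, $C$ depends only on $d,\beta,\tau,\sigma,p,M$.

\begin{proposition}\label{P:mom}
Under $(\mathcal F1)$--$(\mathcal F2)$,
\[
\sup_{t\ge0}\bE|v^{ij}_t|^p+\int_0^\infty\bE\big[\omega^{ij}_t|v^{ij}_t|^p\big]\dd t\le C .
\]
\end{proposition}

\begin{theorem}[Polynomial moments]\label{T:A}
Under $(\mathcal F1)$--$(\mathcal F2)$,
\[
\cE(t)\le C\,\ell(t)^{-(p-2)},\qquad t\ge0 .
\]
If moreover $\beta<1$ and $p\ge2/(1-\beta)$, then $\bE\sup_{t\ge0}|x^{ij}_t|^2\le C$. In particular, mean-square flocking then holds uniformly in $N$.
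\end{theorem}

\begin{theorem}[The critical exponent]\label{T:B}
There are absolute constants $c_*,C_*>0$ with the following property. Let $\beta=1$, $\gamma>2$ and $\gamma(\sigma+\tau^2)\le c_*$. Suppose that
\begin{equation}\label{expdata}
\sup_{-\tau\le s\le0}\bE\exp\Big(C_*\gamma\big(|v^{ij}_s|+\tau|v^{ij}_s|^2\big)\Big)\le M,\qquad \bE|x^{ij}_0|^{4\gamma}\le M .
\end{equation}
Then, with $C$ depending only on $\gamma,\tau,\sigma,M$,
\[
\cE(t)\le C(1+t)^{-\gamma}\quad(t\ge0),\qquad \bE\sup_{t\ge0}|x^{ij}_t|^2\le C .
\]
\end{theorem}

\begin{theorem}[Optimality]\label{T:C}
In \textup{(i)} and \textup{(ii)}, assume $(\mathcal F1)$, $N=2$ and $p>2$.
\begin{enumerate}
\item[(i)] For each positive function $\vartheta(t)\to0$, there is a history with supremum norm in $L^p$ for which $\limsup_{t\to\infty}\ell(t)^{p-2}\cE(t)/\vartheta(t)=\infty$.
\item[(ii)] If $p(1-\beta)<2$, there is a history with supremum norm in $L^p$ for which $\sup_t\mathcal X(t)=\infty$.
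\item[(iii)] Let $\beta=1$ and $\tau\ge0$. Either let $N=2$ and put $\varsigma:=(\sigma^1+\sigma^2)/4$, or let $\sigma^2=\dots=\sigma^N=0$ and put $\varsigma:=(1-1/N)^2\sigma^1$. If $\varsigma>1/\pi$, mean-square flocking fails for some deterministic history. If $(\mathcal F1)$ holds and $\gamma\varsigma>2/\pi$, then $\limsup_{t\to\infty}t^\gamma\cE(t)=\infty$ for some deterministic history.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:main}
\begin{enumerate}
\item Taking $N$ large in \textup{(iii)}, we see that a theorem for $\beta=1$ and all $N$ requires $\sigma\le1/\pi$ and, under $(\mathcal F1)$, $\gamma\le2/(\pi\sigma)$. So the exponent in Theorem \ref{T:B} has the optimal order $1/\sigma$ when $\tau^2\lesssim\sigma$. Exponential velocity moments are also needed; see \eqref{necessary}.
\item For $\beta=0$, Lemma \ref{L:region} with an exponential weight gives exponential decay whenever $2\tau+\sigma<2$. If $\beta=\tau=0$ and $\sigma^i\equiv\sigma$, then $\cE'=-(2-(1-1/N)\sigma)\cE$, so the constant $2$ is sharp in that case.
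\item Since $\sigma=0$ is allowed, the delay must be restricted. Let $\tau>\pi/2$, $\xi=\pi/(2\tau)$ and $\omega(R)=\xi$. Then $x^1_t-x^2_t=R(\cos\xi t,\sin\xi t)$ is a noiseless solution with $N=2$ that never aligns.
\end{enumerate}
\end{remark}

\section{Compensated energy and dissipation}\label{sec:3}
Assume $2\tau+\sigma<2$ and put $\eps:=(2-2\tau-\sigma)/6$. For agent $i$ and coordinate $k$, define
\[
m^{i,k}_t:=\int_{t-\tau}^t(F^{i,k}_s)^2\dd s,\qquad
\mu^{i,k}_t:=\int_{t-\tau}^t\big[\sigma+\eps+(1+\eps)(s-t+\tau)\big](F^{i,k}_s)^2\dd s .
\]
Let $m^i$ and $\mu^i$ be their sums over $k$. Dropping the indices $(i,k)$, we have
\begin{equation}\label{mem1}
e^2\le\tau m,\qquad 2eF\le m+\tau F^2,\qquad \eps m\le\mu\le2m,
\end{equation}
\begin{equation}\label{mem2}
\dot\mu+\sigma F_{t-\tau}^2\le(2-\tau-4\eps)F^2-(1+\eps)m .
\end{equation}
The compensated energy and the dissipation are
\[
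V:=\Av_i\big(|u^i-\bar u|^2+\mu^i\big)\asymp\Av_{ij}|v^{ij}|^2+\bar m,\qquad D:=\Av_{ij}\omega^{ij}|v^{ij}|^2 .
\]

\begin{lemma}\label{L:energy}
We have $\dr V\le-\eps(D+\bar m)$.
\end{lemma}
\begin{proof}
Exchanging $i$ and $j$ gives $2\Av_iv^i\cdot F^i=-D$ and
\[
\Av_i|F^i|^2=\tfrac12\Av_{ij}\omega^{ij}v^{ji}\cdot F^{ij}\le(D/2)^{1/2}(\Av_i|F^i|^2)^{1/2}.
\]
Hence $\Av_i|F^i|^2\le D/2$. By \eqref{shift}, \eqref{mem1} and \eqref{mem2},
\[
\dr V\le\Av_i\big(2u^i\cdot F^i+\sigma|F^i_{t-\tau}|^2+\dot\mu^i\big)\le-D+(2-4\eps)\Av_i|F^i|^2-\eps\bar m .\qedhere
\]
\end{proof}

\begin{lemma}\label{L:region}
There is $A=A(\tau,\sigma)\ge1$ with the following property. Let $\Lambda>0$ be a deterministic $C^1$ function with $0\le A\Lambda'\le\Lambda$, and set
\[
\mathcal T(t):=\bE\big[|v^{ij}_t|^2;\ \omega^{ij}_t<A\Lambda'(t)/\Lambda(t)\big].
\]
Then
\[
\Lambda(t)\cE(t)+\int_0^t\Lambda\,\E D\dd s\le C\Lambda(0)\E V_0+C\int_0^t\Lambda'\mathcal T\dd s .
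\]
In particular, $\mathcal T\le C\Lambda^{-1/2}$ implies $\cE\le C'\Lambda^{-1/2}$.
\end{lemma}
\begin{proof}
Let $V\le C_0(\Av_{ij}|v^{ij}|^2+\bar m)$ with $C_0\ge1$, and put $A:=2C_0/\eps$. Then $C_0\Lambda'\le\eps\Lambda$. Moreover $C_0\Lambda'\le\frac\eps2\Lambda\omega^{ij}$ whenever $\omega^{ij}\ge A\Lambda'/\Lambda$. Therefore
\[
\dr(\Lambda V)\le-\tfrac\eps2\Lambda D+C_0\Lambda'\Av_{ij}|v^{ij}|^2\one_{\{\omega^{ij}<A\Lambda'/\Lambda\}},
\]
and we apply \eqref{loc}.
\end{proof}

\section{Proof of Proposition \ref{P:mom}}\label{sec:4}
Passing to a frame moving with velocity $\bar v_0$, we may assume $\bar v_0=0$. A parameter $K\ge1$ will be fixed last. Until then, no constant depends on $K$.

\subsection{Preparatory estimates}
Let $\xi$ be a standard normal variable and $g(s,y):=\E|s+\sqrt y\,\xi|^p$. This function solves $g_y=\frac12g_{ss}$. It is smooth on $\{y\ge0\}\setminus\{(0,0)\}$, where $g$ and $g_{ss}$ are positive, and $g(\theta s,\theta^2y)=\theta^pg(s,y)$ for $\theta>0$. Consequently
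\begin{equation}\label{heat}
g\asymp(s^2+y)^{p/2},\quad g_{ss}\asymp(s^2+y)^{p/2-1},\quad|\partial_s^ng|\le C(s^2+y)^{(p-n)/2}\quad(n\le4).
\end{equation}
Set $\phi(s):=g(s,K^2)$. In this subsection and the next we fix a coordinate $k$ and omit it, so that $v^i,u^i,F^i,m^i,\mu^i$ are scalars. Put $\rho^i:=(K^2+(v^i)^2)^{1/2}$.

\begin{lemma}\label{L:scalar}
There are $\delta,C>0$ such that, for every agent,
\[
\dr g(u,K^2+\mu)\le\phi'(v)F+(1-\eps)\phi''(v)F^2+C|F|^p\one_{\{|F|>\delta\rho\}} .
\]
\end{lemma}
\begin{proof}
By It\^o's formula, the heat equation and \eqref{mem2}, the drift is at most
\[
J:=g_sF+\tfrac12g_{ss}\big[(2-\tau-4\eps)F^2-(1+\eps)m\big],
\]
with derivatives evaluated at $(v+e,K^2+\mu)$. Let $\delta_1>0$ be small.

\smallskip\noindent$\bullet$ Case 1 ($m\le\delta_1^2\rho^2$). By \eqref{mem1} and \eqref{heat},
\[
g_{ss}=\phi''(v)(1+O(\delta_1)),\qquad g_s=\phi'(v)+\phi''(v)\big(e+O(\delta_1\sqrt m)\big).
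\]
Using $2eF\le m+\tau F^2$, we get
\[
J-\phi'(v)F\le\phi''(v)\big[(1-2\eps)F^2-\tfrac\eps2m+C\delta_1(F^2+m)\big].
\]
We fix $\delta_1$ with $C\delta_1\le\eps/2$, which gives the claim in this case.

\smallskip\noindent$\bullet$ Case 2 ($m>\delta_1^2\rho^2$). Now $(v+e)^2+K^2+\mu\asymp m$, so
\[
J-\phi'(v)F\le C\big(m^{(p-1)/2}|F|+m^{p/2-1}F^2\big)-cm^{p/2}.
\]
This is nonpositive if $|F|\le\delta_2\sqrt m$, for a small $\delta_2$. Otherwise it is at most $C|F|^p$, and $|F|>\delta_1\delta_2\rho$. Take $\delta:=\delta_1\delta_2$.
\end{proof}

\subsection{Slow pairs}
For a small $\delta'>0$, define
\[
\varrho_{ij}:=\big(K^2+(v^i)^2+(v^j)^2\big)^{1/2},\qquad \chi_{ij}:=\varrho_{ij}^p\,\eta\Big(\frac{|v^{ij}|}{\delta'\varrho_{ij}}\Big),\qquad
\alpha_{ij}^2:=\int_0^1\phi''(v^j+\theta v^{ij})\dd\theta,
\]
with $\alpha_{ij}>0$, and
\[
\mathcal P_k:=\Av_ig(u^i,K^2+\mu^i),\quad
\mathcal D_k:=\tfrac12\Av_{ij}\omega^{ij}\alpha_{ij}^2(v^{ij})^2,\quad
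\mathcal R_k:=\Av_{ij}(\omega^{ij})^2\chi_{ij}.
\]
By symmetry, $\Av_i\phi'(v^i)F^i=-\mathcal D_k$. On a quarter of the segment between $v^j$ and $v^i$, the modulus is at least $\frac12\max(|v^i|,|v^j|)$. Hence \eqref{heat} gives $\alpha_{ij}^2\asymp\varrho_{ij}^{p-2}$.

\begin{lemma}\label{L:slow}
For a suitable $\delta'$, we have $\dr\mathcal P_k\le-\frac12\eps^2\mathcal D_k+C_1\mathcal R_k$.
\end{lemma}
\begin{proof}
Call a pair slow if $|v^{ij}|\le2\delta'\varrho_{ij}$, and fast otherwise. Split the sum defining the force accordingly, $F^i=F^i_{\rm s}+F^i_{\rm f}$. For small $\delta'$, slow pairs satisfy $\varrho_{ij}\le2\rho^i$, and so $|F^i_{\rm s}|\le\delta\rho^i/2$. Fast pairs satisfy $\chi_{ij}=\varrho_{ij}^p$. By Jensen's inequality,
\begin{equation}\label{fast}
|F^i|^p\one_{\{|F^i|>\delta\rho^i\}}+\phi''(v^i)(F^i_{\rm f})^2\le2^p|F^i_{\rm f}|^p+\phi''(v^i)(F^i_{\rm f})^2\le C\Av_j(\omega^{ij})^2\chi_{ij}.
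\end{equation}

For slow pairs, \eqref{heat} gives $\alpha_{ii}/\alpha_{ij}=1+O(\delta')$. Put $y^i:=\alpha_{ii}F^i_{\rm s}$. Then
\begin{align*}
\Av_i(y^i)^2&=\tfrac12\Av_{ij}\one_{\rm slow}\,\omega^{ij}v^{ji}(\alpha_{ii}y^i-\alpha_{jj}y^j)\\
&\le\mathcal D_k^{1/2}\Big(\tfrac12\Av_{ij}\big[|y^{ij}|+C\delta'(|y^i|+|y^j|)\big]^2\Big)^{1/2}
\le(1+C\delta')\mathcal D_k^{1/2}\big(\Av_i(y^i)^2\big)^{1/2}.
\end{align*}
Thus $\Av_i\phi''(v^i)(F^i_{\rm s})^2\le(1+C\delta')\mathcal D_k$. We now average Lemma \ref{L:scalar} over $i$, and use \eqref{fast} together with $(1-\eps)F^2\le(1-\eps^2)F_{\rm s}^2+CF_{\rm f}^2$. The claim follows for small $\delta'$.
\end{proof}

\subsection{Fast pairs and conclusion of the proof}
We return to vector notation. Write $\varrho_k,\chi_k$ for the functions $\varrho_{ij},\chi_{ij}$ of coordinate $k$, and let $\mathcal P,\mathcal D,\mathcal R$ be the sums over $k$. Let $I_k$ be the indicator of $\{|v^{ij,k}|\ge\delta'\varrho_k\}$, a set that contains the support of $\chi_k$. By \eqref{mem1}, \eqref{heat} and $\alpha_{ij}^2\asymp\varrho_{ij}^{p-2}$,
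\begin{equation}\label{compare}
\Av_i|F^i|^p\le\Av_{ij}\omega^{ij}|v^{ij}|^p\le C\mathcal D,\quad
\sum_k\Av_{ij}\omega^{ij}\varrho_k^pI_k\le C\mathcal D,\quad
\sum_k\Av_{ij}\varrho_k^p\le C\mathcal P .
\end{equation}

Given $\eps'>0$, choose $R$ with $\omega(R)\le\eps'/2$. Since $\int_0^\infty\omega=\infty$, there is a smooth compactly supported $b_0\ge0$ on $[0,\infty)$ with $b_0(r)=r$ on $[0,R]$ and $b_0'\ge-\eps'\omega/2$. The field $b(x):=b_0(|x|)x/|x|$ has a symmetric derivative with eigenvalues $b_0'$ and $b_0/|x|$. Therefore
\[
Db\ge(\omega^2-\eps'\omega)\,\mathrm{Id},\qquad|b|\le C_b\,\omega .
\]
Here and below, $C_b$ denotes constants that also depend on $\eps'$. Define the corrector
\[
\mathcal K:=\sum_k\Av_{ij}\,b(x^{ij})\cdot W_k(v^i,v^j),\qquad W_k:=\chi_k\frac{v^{ij}}{|v^{ij}|^2}.
\]
On the support of $\chi_k$ we have $|v^{ij}|\ge\delta'\varrho_k$. Hence $W_k$ is smooth and $|D^nW_k|\le C\varrho_k^{p-1-n}I_k$ for $n=0,1,2$. Since $\varrho_k\ge K$, it follows that $|\mathcal K|\le C_b\mathcal P/K$.

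The motion of the positions contributes at least $\mathcal R-C\eps'\mathcal D$ to $\dr\mathcal K$. With $q:=|F^i_{t-\tau}|+|F^j_{t-\tau}|$, the other terms are bounded in modulus by
\[
C_b\sum_k\Av_{ij}\omega^{ij}I_k\big(\varrho_k^{p-2}q+\varrho_k^{p-3}q^2\big)\le\frac{C_b}K\sum_k\Av_{ij}\omega^{ij}I_k(\varrho_k^p+q^p).
\]
Therefore
\[
\dr\mathcal K\ge\mathcal R-C\eps'\mathcal D-\frac{C_b}K\big(\mathcal D+\Av_i|F^i_{t-\tau}|^p\big).
\]
With this value of $C_b$, set
\[
\mathcal H:=\mathcal P-C_1\mathcal K+\frac{C_1C_b}K\int_{t-\tau}^t\Av_i|F^i_s|^p\dd s .
\]
Lemma \ref{L:slow} and \eqref{compare} give $\dr\mathcal H\le-(\eps^2/2-C\eps'-CC_b/K)\mathcal D$. We choose first $\eps'$ small and then $K$ large, so that $\dr\mathcal H\le-\eps^2\mathcal D/4$ and $\mathcal H\ge\mathcal P/2$. By $(\mathcal F2)$ and $\bar v_0=0$, we have $\E\mathcal H_0\le C$. Now \eqref{loc} and \eqref{compare} prove Proposition \ref{P:mom}.\qed

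\section{Mean-square flocking under polynomial moments}\label{sec:5}
In this section we prove Theorem \ref{T:A}. We abbreviate $X:=\jp{x^{ij}}$, $v:=v^{ij}$ and $\omega:=X^{-\beta}$.

\subsection{Velocity alignment}
Take $\Lambda(t)=\ell(t+t_0)^{2(p-2)}$, with $t_0$ so large that $A\Lambda'\le\Lambda$. Write $T=3+t+t_0$ and $\ell=\ell(t+t_0)$. Both for $\beta<1$ and for $\beta=1$, the inequality $\omega<A\Lambda'/\Lambda$ forces $X_t\ge cT\ell$. Since $X_t\le X_0+\int_0^t|v_s|\dd s$, this requires
\[
1+\Psi(|x^{ij}_0|)\ge c'\ell\qquad\text{or}\qquad\frac1T\int_0^t|v_s|\dd s\ge c'\ell .
\]
By $(\mathcal F2)$ and Proposition \ref{P:mom}, each event has $\bP$-probability at most $C\ell^{-p}$. H\"older's inequality gives $\mathcal T\le C\ell^{-(p-2)}=C\Lambda^{-1/2}$, and Lemma \ref{L:region} yields the rate.

\subsection{Spatial cohesion}
It suffices to treat $p=2/(1-\beta)$, for which $\bE X_0^2\le C$. The rate is then $t^{-2}$, whose square root is not integrable, so we argue along each pair. Fix a finite horizon $t$, and take all integrals over $s\in[0,t]$. Put $T=s+2A$ and
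\[
X_*:=\sup_{[0,t]}X,\qquad J_1:=\int T^2\omega|v|^2\dd s,\qquad J_2:=\int\omega|v|^p\dd s .
\]
We know that $\bE X_*^2<\infty$ and $\bE J_2\le C$.

\smallskip\noindent$\bullet$ Step A. We have $X_*^2\le X_0^2+\int2X|v|\dd s$, and we split the integral into three parts.

Where $T\ge6X^\beta$, we use $2X|v|\le T^2\omega|v|^2+X^{2+\beta}T^{-2}$ and
\[
\int_0^\infty\min\{X_*,(T/6)^{1/\beta}\}^{2+\beta}\,T^{-2}\dd T=\frac{1+\beta/2}6X_*^2\le\frac14X_*^2 .
\]
The part where $T<6X^\beta$ and $|v|\le X^{1-\beta}/48$ contributes at most $X_*^2/4$. On the rest, $X|v|\le C\omega|v|^p$, because $(p-1)(1-\beta)=1+\beta$. Hence
\begin{equation}\label{pair}
X_*^2\le2X_0^2+2J_1+CJ_2 .
\end{equation}

\noindent$\bullet$ Step B. Lemma \ref{L:region} with $\Lambda=T^2$ gives
\[
\bE J_1\le C+C\,\bE\int T|v|^2\one_{\{T<2AX^\beta\}}\dd s .
\]
Let $\theta>0$. Where $|v|\ge\theta X^{1-\beta}$, the integrand is at most $C_\theta\omega|v|^p$, because $(p-2)(1-\beta)=2\beta$. The remaining part of the integral is at most $2A^2\theta^2X_*^2$. Thus $\bE J_1\le C_\theta+C\theta^2\bE X_*^2$. For small $\theta$, \eqref{pair} gives $\bE X_*^2\le C$, and we let $t\to\infty$.\qed

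\section{Mean-square flocking at the critical exponent}\label{sec:6}
In this section we prove Theorem \ref{T:B}, so $\omega^{ij}=\jp{x^{ij}}^{-1}$. We take $c_*$ small enough that $2\tau+\sigma\le1$. Constants $c,C$ are absolute, while $C_M$ may depend on $\gamma,\tau,\sigma,M$. We write
\[
(\Delta z)^i:=\Av_l\,\omega^{il}(z^l-z^i),\qquad\omega^{ijl}:=\min\{\omega^{ij},\omega^{il},\omega^{jl}\},\qquad\hat z^i:=z^i+\bar z .
\]
If $z\ge0$, then $\Av_l\hat z^l\le2\hat z^i$ for every $i$.

\subsection{An interaction functional}
Set
\[
h(v):=\jp v-1,\qquad h^*(v):=v\cdot\nabla h(v)-h(v)=1-\jp v^{-1},\qquad a(x):=\frac{\arctan|x|}{|x|}\,x .
\]
We have $|v|-1\le h(v)\le\min\{|v|,|v|^2/2\}$ and $h(v+v')\le2h(v)+2h(v')$. For $|v|\ge1$ we also have $|v|\le3h(v)$ and $h^*(v)\ge1/4$.

The field $a$ is smooth and bounded. Its derivative is symmetric, with $\jp x^{-2}\le Da(x)\le C\jp x^{-1}$. It follows that $|a(x)-a(y)|\le C|x-y|/(\jp x+\jp y)$: use the mean value theorem if $|x-y|\le\frac12\max\{\jp x,\jp y\}$, and boundedness otherwise. Hence, for any three agents,
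\begin{equation}\label{tidal}
\omega^{jl}\,|a(x^{ij})-a(x^{il})|\le C\omega^{ijl}.
\end{equation}

For a small absolute constant $\kappa>0$, define
\[
H(x,v):=h(v)-\kappa\,\eta(|v|)\,a(x)\cdot v,\qquad Z^i:=\Av_jH(x^{ij},v^{ij}).
\]
The velocity Hessian of the second term is supported in $1\le|v|\le2$, where $h$ is uniformly convex. So, for small $\kappa$,
\begin{equation}\label{Hprop}
\tfrac12h\le H\le2h,\qquad\tfrac12D^2h\le D^2_vH\le2\,\mathrm{Id},\qquad|\nabla_vH|^2\le C\min\{1,H\}.
\end{equation}
In this section we put
\[
S^i:=\Av_{jl}\,\omega^{ijl}\big(h(v^{jl})+h^*(v^{ij})\big),\qquad F^i_{\rm s}:=\Av_l\,\omega^{il}v^{li}\one_{\{|v^{il}|\le3\}} .
\]

\begin{lemma}\label{L:sub}
For a suitable $\kappa$, every configuration and every $i$ satisfy
\[
\Av_j\nabla_vH(x^{ij},v^{ij})\cdot F^{ij}\le(\Delta Z)^i-c\big(S^i+|F^i_{\rm s}|^2\big).
\]
\end{lemma}
\begin{proof}
Fix $i$. By convexity of $h$, the quantities
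\[
b_{jl}:=h(v^{lj})-h(v^{ij})+\nabla h(v^{ij})\cdot v^{il},\qquad
c_{jl}:=\big(\nabla h(v^{ij})-\nabla h(v^{il})\big)\cdot v^{lj}
\]
are nonnegative. Since $v^{lj}=v^{ij}-v^{il}$, they satisfy the identity
\[
b_{jl}+b_{lj}+c_{jl}=2h(v^{jl})+h^*(v^{ij})+h^*(v^{il}).
\]
Therefore $Q:=\Av_{jl}(\omega^{il}b_{jl}+\frac12\omega^{jl}c_{jl})\ge S^i$. Moreover, $b_{jl}\ge c|v^{il}|^2$ when $|v^{ij}|,|v^{il}|\le3$. By the Cauchy--Schwarz inequality,
\[
|F^i_{\rm s}|^2\le\big(\Av_j\one_{\{|v^{ij}|\le3\}}\big)\big(\Av_l\,\omega^{il}|v^{il}|^2\one_{\{|v^{il}|\le3\}}\big)\le CQ .
\]

Next, the convexity of $H(x,\cdot)-h/2$ gives
\[
\nabla_vH(x^{ij},v^{ij})\cdot v^{li}\le H(x^{ij},v^{lj})-H(x^{ij},v^{ij})-\tfrac12b_{jl}.
\]
Multiply by $\omega^{il}$ and replace $H(x^{ij},v^{lj})$ by $H(x^{lj},v^{lj})$. By \eqref{tidal} with $i$ and $j$ exchanged, and since $a$ is odd, the error is at most $C\kappa\omega^{ijl}h(v^{jl})$. Averaging over $j,l$, we obtain
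\[
\Av_j\nabla_vH(x^{ij},v^{ij})\cdot F^i\le(\Delta Z)^i-\tfrac12\Av_{jl}\omega^{il}b_{jl}+C\kappa S^i .
\]

For the other term, exchanging $j$ and $l$ gives
\begin{align*}
-\Av_j\nabla_vH(x^{ij},v^{ij})\cdot F^j
&=-\tfrac12\Av_{jl}\omega^{jl}\big[\nabla_vH(x^{ij},v^{ij})-\nabla_vH(x^{il},v^{il})\big]\cdot v^{lj}\\
&\le-\tfrac14\Av_{jl}\omega^{jl}c_{jl}+C\kappa\Av_{jl}\omega^{ijl}|v^{jl}|\one_{\{|v^{il}|\ge1\}} .
\end{align*}
Here we replaced $x^{il}$ by $x^{ij}$ using \eqref{tidal}, and then used \eqref{Hprop}. The last term is at most $C\kappa S^i$, since $|v^{jl}|\one_{\{|v^{il}|\ge1\}}\le h(v^{jl})+4h^*(v^{il})$.

The sum of the two bounds is $(\Delta Z)^i-\frac12Q+C\kappa S^i$. This is at most $(\Delta Z)^i-\frac14Q$ for small $\kappa$.
\end{proof}

\subsection{Exponential moments}
Put $f^i:=|F^i|^2$ and $Y^i:=\Av_jH(x^{ij},u^{ij})$. Since $\bar F=\bar e=0$,
\[
\Av_j|F^{ij}|^2=\hat f^i,\qquad\Av_j|e^{ij}|^2\le\tau\hat m^i .
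\]
Consider one pair and omit its indices. If $|v|>3$ and $|u|<2$, then $|e|\ge|v|/3$. Hence the motion of the positions contributes to the drift of $H(x,u)$ the amount
\begin{align*}
-\kappa\eta(|u|)\,u\cdot Da(x)v&\le-\tfrac\kappa2\eta(|u|)\big(v\cdot Da(x)v-e\cdot Da(x)e\big)\\
&\le-\tfrac\kappa2\omega^2|v|^2\one_{\{|v|>3\}}+C|e|^2 .
\end{align*}
The average of $\omega^2|v|^2\one_{\{|v|>3\}}$ over $j$ dominates $|F^i-F^i_{\rm s}|^2$. Also $|\nabla_vH(x,u)-\nabla_vH(x,v)|\le2|e|$. Thus It\^o's formula and Lemma \ref{L:sub} give an absolute $c_0>0$ with
\[
\dr Y^i\le(\Delta Z)^i-2c_0(f^i+S^i)+2(\tau\hat m^i\hat f^i)^{1/2}+C\tau\hat m^i+\sigma\hat f^i_{t-\tau}.
\]
We add the average of this inequality over $i$. Since $\Av_i(\Delta Z)^i=0$ and $\Delta Z=\Delta\hat Z$, Young's inequality yields
\begin{equation}\label{Yhat}
\dr\hat Y^i\le(\Delta\hat Z)^i-c_0(\hat f^i+\bar S)+C\tau\hat m^i+C\sigma\hat f^i_{t-\tau}.
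\end{equation}

Define
\[
\lambda^i:=\frac{c_0}2\int_{t-\tau}^t\Big(2-\frac{t-s}\tau\Big)\hat f^i_s\dd s\asymp\hat m^i,\qquad\zeta^i:=\hat Y^i+\lambda^i .
\]
For $\tau=0$, all terms containing $\lambda$ or $m$ are read as zero. The properties of $h$ give
\begin{equation}\label{zeta}
\begin{gathered}
\Av_lh(v^{jl})\le C\zeta^j,\qquad h(v^{jl})\le C(\zeta^j+\zeta^l),\\
\bar\zeta\le2\zeta^i,\qquad\bar\zeta\le C\big(\Av_{jl}h(v^{jl})+\bar m\big).
\end{gathered}
\end{equation}

For real $n\ge2$, let $G(z):=(\exp z-1)^n$ on $[0,\infty)$. Then $G$ and $G'$ are convex and increasing, they vanish at $0$, and
\begin{equation}\label{Gprop}
\min\{1,z\}G''\le2nG',\qquad\frac{1+z}zG\le\frac2nG',\qquad G(\theta z)\le\theta^nG(z)\quad(0\le\theta\le1).
\end{equation}
We write $G_i:=G(\zeta^i)$, $G'_i:=G'(\zeta^i)$, and set
\[
\mathcal G:=\Av_iG_i,\qquad\mathcal I:=\Av_{il}\one_{\{\zeta^i>\zeta^l\}}\omega^{il}(G'_i-G'_l)\zeta^{il},\qquad\mathcal J:=\mathcal I+\Av_iG'_i(\bar S+\hat m^i).
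\]

\begin{lemma}\label{L:exp}
There is an absolute $c>0$ such that $n(\sigma+\tau^2)\le c$ implies $\dr\mathcal G\le-c\mathcal J$.
\end{lemma}
\begin{proof}
Let $r^i:=\hat Y^i-\hat Z^i$, so that $\hat Z=\zeta-r-\lambda$. By \eqref{Hprop},
\[
|H(x,u)-H(x,v)|\le\min\{C|e|,\ |\nabla_vH(x,u)||e|+|e|^2\}.
\]
The Cauchy--Schwarz inequality and $\hat m^i\le C\zeta^i$ then give
\begin{equation}\label{rbound}
|r^i|^2\le C\tau\hat m^i\min\{1,\zeta^i\}.
\end{equation}
Likewise, by \eqref{Hprop} and the Cauchy--Schwarz inequality, the quadratic variation of $\zeta^i$ grows at a rate of at most $C\sigma\min\{1,\zeta^i\}\hat f^i_{t-\tau}$.

We have $\dot\lambda^i=c_0\hat f^i-\frac{c_0}2\hat f^i_{t-\tau}-\frac{c_0}{2\tau}\hat m^i$ for $\tau>0$, and $-(\Delta\lambda)^i\le\lambda^i$. So \eqref{Yhat} gives, also when $\tau=0$,
\[
\dr\zeta^i\le(\Delta(\zeta-r))^i-c_0\bar S-\Big(\frac{c_0}{2\tau}-C\Big)\hat m^i-\Big(\frac{c_0}2-C\sigma\Big)\hat f^i_{t-\tau}.
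\]
By symmetry, Young's inequality and the monotonicity of $G''$,
\begin{align*}
\Av_iG'_i(\Delta(\zeta-r))^i&=-\Av_{il}\one_{\{\zeta^i>\zeta^l\}}\omega^{il}(G'_i-G'_l)(\zeta^{il}-r^{il})\\
&\le-\tfrac12\mathcal I+\tfrac12\Av_{il}\one_{\{\zeta^i>\zeta^l\}}G''(\zeta^i)|r^{il}|^2
\le-\tfrac12\mathcal I+Cn\tau\Av_iG'_i\hat m^i .
\end{align*}
The last step uses \eqref{Gprop} and \eqref{rbound}. It\^o's formula now yields
\[
\dr\mathcal G\le-\tfrac12\mathcal I-\Av_iG'_i\Big[c_0\bar S+\Big(\frac{c_0}{2\tau}-C-Cn\tau\Big)\hat m^i+\Big(\frac{c_0}2-Cn\sigma\Big)\hat f^i_{t-\tau}\Big],
\]
which proves the lemma.
\end{proof}

\subsection{A lower bound for the dissipation}
Let $R^i:=\Av_j\jp{x^{ij}}$.
\begin{lemma}\label{L:coer}
For every $\rho\ge1$,
\[
\mathcal G\le\frac{C_2\rho}n\mathcal J+C_2\mathcal B_\rho,\qquad\mathcal B_\rho:=\Av_{ij}G_i\one_{\{\max(R^i,R^j)>\rho(1+\zeta^i)\}} .
\]
\end{lemma}
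\begin{proof}
We may assume $\bar\zeta>0$. Call $i$ high if $\zeta^i\ge8\bar\zeta$, and low otherwise.

\smallskip\noindent$\bullet$ Case 1 ($i$ high). By Markov's inequality, at least half of the indices $l$ satisfy both $\zeta^l\le\zeta^i/2$ and $\jp{x^{il}}\le4R^i$. For these, $G'_l\le G'_i/2$. Hence $\mathcal I\ge c\Av_i\one_{\rm high}G'_i\zeta^i/R^i$, and \eqref{Gprop} gives
\begin{equation}\label{high}
\Av_i\one_{\rm high}G_i\le\frac{C\rho}n\mathcal I+\mathcal B_\rho .
\end{equation}

\noindent$\bullet$ Case 2 ($i$ low). Since $1/\omega^{ijl}\le\jp{x^{ij}}+\jp{x^{il}}$, Jensen's inequality gives $\bar S\ge\Av_{jl}h(v^{jl})/(R^j+R^l)$. By \eqref{zeta},
\[
G_i\le C\frac{G_i}{\zeta^i}\big(\Av_{jl}h(v^{jl})+\hat m^i\big).
\]
The term with $\hat m^i$ is at most $CG'_i\hat m^i/n$. We bound $G_ih(v^{jl})/\zeta^i$ in one of three ways.
\begin{itemize}
\item If $j$ or $l$ is high, it is at most $C\max\{G_j,G_l\}$, by \eqref{zeta} and because $G(z)/z$ increases. The average of these terms is controlled by \eqref{high}.
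\item If both are low and $\max(R^j,R^l)\le\rho(1+\zeta^i)$, it is at most $\frac{4\rho}nG'_ih(v^{jl})/(R^j+R^l)$, by \eqref{Gprop}. The average is at most $\frac{4\rho}n\Av_iG'_i\bar S$.
\item Otherwise both are low, so it is at most $CG_i$ by \eqref{zeta}. The average of these terms is at most $C\mathcal B_\rho$.\qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Theorem \ref{T:B}}
Let $T=1+t$ and $\alpha=2\gamma$. We take $n=C_3\alpha$, where the absolute constant $C_3\ge2$ is fixed in Step B.

For small $c_*$, Lemma \ref{L:exp} applies with the exponents $n$ and $2n$. Initially $\zeta^i_0\le C\hat q^i$, where $q^i:=\Av_j(|v^{ij}_0|+\int_{-\tau}^0|v^{ij}_s|^2\dd s)$. For large $C_*$, Jensen's inequality and \eqref{expdata} give $\E\Av_i\exp(2n\zeta^i_0)\le M$. By \eqref{loc},
\begin{equation}\label{G2}
\sup_{t\ge0}\E\Av_iG_i^2\le M .
\end{equation}
In particular, $\Gamma(t):=\sup_{s\le t}(1+s)^\alpha\E\mathcal G_s$ is finite.

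\smallskip\noindent$\bullet$ Step A (Estimate of $\mathcal B_\rho$). Take $\rho=LT$ with $L\ge2$. By \eqref{zeta}, $R^j_t\le R^j_0+t+C_4\int_0^t\zeta^j_s\dd s$. If $R^j_0\le T$ and $R^j_t>LT(1+\zeta^i_t)$, then
\[
\zeta^i_t\le\frac{C_4}{LT}\int_0^t\zeta^j_s\dd s=\int_0^t\frac{2C_4}L\Big(\frac{1+s}T\Big)^{1/2}\zeta^j_s\,\Pi(\mathrm ds),\qquad\Pi(\mathrm ds):=\frac{\mathrm ds}{2\sqrt{T(1+s)}} .
\]
The measure $\Pi$ has mass at most one. For $L\ge2C_4$, Jensen's inequality and \eqref{Gprop} give
\[
G(\zeta^i_t)\le\Big(\frac{2C_4}L\Big)^n\int_0^t\Big(\frac{1+s}T\Big)^{\alpha}G(\zeta^j_s)\,\Pi(\mathrm ds),
\]
since $n/2\ge\alpha$. This also holds for $j=i$.

The event $R^j_0>T$ has $\bP$-probability at most $C_MT^{-2\alpha}$. By \eqref{G2}, it contributes at most $C_MT^{-\alpha}$ to $\E\mathcal B_{LT}$. Thus, for a large absolute $L$ that does not depend on $n$,
\[
C_2\E\mathcal B_{LT}\le\big(\tfrac14\Gamma(t)+C_M\big)T^{-\alpha}.
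\]

\noindent$\bullet$ Step B (Decay of $\mathcal G$). By Lemmas \ref{L:exp} and \ref{L:coer},
\[
\dr(T^{2\alpha}\mathcal G)\le T^{2\alpha}\Big(\frac{2\alpha C_2L}n-c\Big)\mathcal J+2\alpha C_2T^{2\alpha-1}\mathcal B_{LT}.
\]
Fix $C_3$ so that the first term is nonpositive. Then \eqref{loc} and Step A give $\Gamma(t)\le\frac12\Gamma(t)+C_M$. Hence $\E\mathcal G_t\le C_MT^{-\alpha}$.

\smallskip\noindent$\bullet$ Step C (Return to the energy). Since $|v|^2=h^2+2h$, \eqref{zeta} gives $|v^{ij}|^{2n}\le C^n(G_i+G_j)$. So $\bE|v^{ij}_t|^{2n}\le C_MT^{-\alpha}$. As $\alpha<2n$, Minkowski's inequality gives the same bound for the $2n$-th moment of $T^{-1}\int_0^t|v^{ij}_s|\dd s$. Together with \eqref{expdata}, this yields $\bP(\jp{x^{ij}_t}\ge\theta T)\le C_{M,\theta}T^{-2\gamma}$ for each $\theta>0$.

Take $\Lambda=(t+2A\gamma)^{2\gamma}$ in Lemma \ref{L:region}. The Cauchy--Schwarz inequality gives $\mathcal T\le C_MT^{-\gamma}$, and hence $\cE(t)\le C_MT^{-\gamma}$. Finally, since $\gamma>2$,
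\[
\Big(\bE\sup_{t\ge0}|x^{ij}_t|^2\Big)^{1/2}\le\big(\bE|x^{ij}_0|^2\big)^{1/2}+\int_0^\infty(2\cE(t))^{1/2}\dd t\le C_M .
\]
This completes the proof.\qed

\section{Optimality}\label{sec:7}
In this section we prove Theorem \ref{T:C}.

\subsection{A two-cluster reduction}
Let the noise intensities have one of the two forms in Theorem \ref{T:C}(iii); for $N=2$ this is no restriction. Take a history on the first coordinate axis in which agents $2,\dots,N$ coincide. By uniqueness, this structure persists. The scalars $y:=x^{1}-x^{2}$ and $w:=v^{1}-v^{2}$ satisfy
\[
\dd y_t=w_t\dd t,\qquad\dd w_t=-f_{t-\tau}\dd t+\sqrt\varsigma\,f_{t-\tau}\dd W_t,\qquad f:=\omega(|y|)w,
\]
where $W$ is a Brownian motion. Moreover, $\cE=\frac{N-1}{N^2}\E w^2$ and $\mathcal X=\frac{N-1}{N^2}\E y^2$.

All histories below satisfy $\dot y=w$. Hence
\[
\nu_t:=w_t+\Psi(y_{t-\tau})
\]
is a square-integrable martingale, with $\dd\nu_t=\sqrt\varsigma f_{t-\tau}\dd W_t$. If $\cE(t)\to0$, then $\E[\Psi(y_{t-\tau})|\mathcal F_s]\to\nu_s$ in $L^2$ as $t\to\infty$. The function $(\Psi^{-1})^2$ is convex, so Jensen's inequality and Fatou's lemma give
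\begin{equation}\label{necessary}
\cE(t)\to0\quad\Longrightarrow\quad\sup_{s\ge0}\E\big[\Psi^{-1}(\nu_s)^2\big]\le\sup_{t\ge0}\E y_t^2 .
\end{equation}
For $\beta<1$ we have $\Psi^{-1}(r)\asymp r^{1/(1-\beta)}$ as $r\to\infty$. For $\beta=1$ we have $\Psi^{-1}=\sinh$.

\subsection{Proof of (i) and (ii)}
Take $w_s=K$ and $y_s=K(s+\tau)$ on $[-\tau,0]$, where $K\ge0$ is an $\mathcal F_0$-measurable variable in $L^p$. Then $\nu_0=K$, and $\cE(t)\to0$ by Theorem \ref{T:A}. If $p(1-\beta)<2$, we can choose $K$ with $\E\Psi^{-1}(K)^2=\infty$. Then \eqref{necessary} proves (ii).

For (i), Lemma \ref{L:energy} gives $\E[w_t^2|\mathcal F_0]\le CK^2$. Since $\Psi$ is concave on $[0,\infty)$,
\[
K=\E[\nu_t|\mathcal F_0]\le\E[|w_t|\,|\,\mathcal F_0]+\Psi(CKt).
\]
There is $C'\ge1$ such that $\Psi(CKt)\le K/2$ whenever $K\ge C'\ell(t)$. Hence
\[
\cE(t)\ge\tfrac1{16}\E\big[K^2;\ K\ge C'\ell(t)\big].
\]
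Choose $t_n\uparrow\infty$ with $\sum_n\vartheta(t_n)^{1/2}\le1$. Let $K=C'\ell(t_n)$ with probability $\vartheta(t_n)^{1/2}\ell(t_n)^{-p}$, and $K=0$ otherwise. Then $K\in L^p$ and $\cE(t_n)\ge c\,\vartheta(t_n)^{1/2}\ell(t_n)^{2-p}$, which proves (i).

\subsection{Proof of (iii)}
\begin{lemma}\label{L:tail}
Let $\beta=1$, $\tau\ge0$ and $\lambda\varsigma>2/\pi$. There is a deterministic history for which $\sup_t\E\exp(\lambda|\nu_t|)=\infty$.
\end{lemma}
\begin{proof}
By Doob's inequality, it suffices to find a history with
\begin{equation}\label{tail}
\limsup_{K\to\infty}\frac1K\log\mathbb P\Big(\sup_t|\nu_t|\ge K\Big)>-\lambda .
\end{equation}
Both cases rest on the identity $f^2\dd t=w\dd(\arctan y)$.

\smallskip\noindent$\bullet$ Case 1 ($\tau=0$). Choose $L$ so large that $\alpha:=2\arctan L$ satisfies $2/(\varsigma\alpha)<\lambda$. Take $y_0=-L$ and $w_0=2\Psi(L)+2$. By the Dambis--Dubins--Schwarz theorem, $\nu_t=\nu_0+\widetilde W([\nu]_t)$, where $[\nu]$ is the quadratic variation and $\widetilde W$ is a Brownian motion. Put
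\[
\Sigma:=\frac{\varsigma\alpha K}3,\qquad\varphi(r):=K(r/\Sigma)^{2/3},\qquad I:=\frac12\int_0^\Sigma(\varphi')^2\dd r=\frac{2K}{\varsigma\alpha}.
\]
Suppose that $\widetilde W\ge\varphi-1$ on $[0,\Sigma]$. As long as $y\le L$ and $[\nu]\le\Sigma$, we have $w\ge1+\varphi([\nu])$. Therefore
\[
\arctan y_t+\arctan L=\int_0^t\frac{\dd[\nu]}{\varsigma w}<\int_0^\Sigma\frac{\dd r}{\varsigma\varphi(r)}=\alpha .
\]
Thus $y$ cannot reach $L$ before $[\nu]$ reaches $\Sigma$. Since $w\ge1$, the latter happens in finite time, and at that time $\nu\ge K$.

By the Cameron--Martin formula, our supposition has probability
\[
\E\Big[\exp\Big(-I-\int_0^\Sigma\varphi'\dd\widetilde W\Big);\ \min_{[0,\Sigma]}\widetilde W\ge-1\Big]
\ge\exp(-I-K^{2/3})\big(cK^{-1/2}-\exp(-cK^{1/3})\big).
\]
This proves \eqref{tail}.

\smallskip\noindent$\bullet$ Case 2 ($\tau>0$). A fast crossing of $y=0$ produces a strong random kick one delay later. We use each kick to send the agent back three times faster.

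Say that a stopping time $S$ is a $K$-checkpoint, on an event of $\mathcal F_S$, if $y_{S-3\tau/4}=0$ and $|{\pm w}-K|\le K^{3/4}$ on $[S-\tau,S]$ for one choice of sign. Shift time and reflect so that $S=3\tau/4$ and the sign is $+$. The following estimates hold as $K\to\infty$, uniformly over checkpoints.

On $[-\tau/4,3\tau/4]$ we have $|f_s|\le C\min\{K,1/|s|\}$. With integrals taken over this interval,
\[
\int|f|\dd s=O(\log K),\qquad\int_{|s|\ge K^{-1/2}}f^2\dd s=O(K^{1/2}),\qquad\int f^2\dd s=(\pi+o(1))K .
\]
For $t\in[S,S+\tau]$ we can write
\[
w_t=w_S+O(\log K)+\widetilde W(\Sigma_t),\qquad\Sigma_t:=\varsigma\int_{-\tau/4}^{t-\tau}f_s^2\dd s .
\]
The clock $\Sigma_t$ is $\mathcal F_S$-measurable, and $\widetilde W$ is a Brownian motion conditionally on $\mathcal F_S$. Let $\Sigma:=\Sigma_{S+\tau}$, and consider the events
\[
\Omega_\pm:=\Big\{\big|\widetilde W(r)-(\pm3K-w_S)r/\Sigma\big|\le K^{2/3}\ \text{ for }0\le r\le\Sigma\Big\}.
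\]
The Cameron--Martin formula and the symmetry of the centered tube give
\[
\mathbb P(\Omega_\pm|\mathcal F_S)\ge\tfrac12\exp\big(-(\pm3K-w_S)^2/(2\Sigma)\big).
\]
Hence
\[
\mathbb P(\Omega_+|\mathcal F_S)\ge\exp\Big(-\frac{(2+o(1))K}{\pi\varsigma}\Big),\qquad
\mathbb P(\Omega_-|\mathcal F_S)\ge\exp\Big(-\frac{(8+o(1))K}{\pi\varsigma}\Big).
\]

On $\Omega_+$ we have $\nu_{S+\tau}=(3+o(1))K$. On $\Omega_-$ we have $w_t=(1+o(1))K$ on $[0,\tau-K^{-1/2}]$ and $w_t=-3K+O(K^{2/3})$ on $[\tau+K^{-1/2},7\tau/4]$, with $w_t=O(K)$ in between. So on $\Omega_-$,
\[
y_t=K\min\{t,4\tau-3t\}+o(K),\qquad0\le t\le7\tau/4 .
\]
The first zero of $y$ after $S$ is therefore $t_1=4\tau/3+o(1)$, and $f=O(1)$ on $[3\tau/4,t_1-\tau/4]$. With conditional probability at least $1/2$, $w$ then changes by at most $K^{2/3}$ on $[7\tau/4,t_1+3\tau/4]$. In that event $t_1+3\tau/4$ is a $3K$-checkpoint.

Start from the history $w_s=K_0$, $y_s=K_0(s+3\tau/4)$ with $K_0$ large, so that $0$ is a $K_0$-checkpoint. Put $K_n=3^nK_0$. Perform $n$ reversals, followed by one event $\Omega_+$. Since $8\sum_{m<n}K_m+2K_n\le6K_n$, we obtain
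\[
\mathbb P\Big(\sup_t|\nu_t|\ge(3-o(1))K_n\Big)\ge\exp\Big(-\frac{(6+o(1))K_n}{\pi\varsigma}\Big)\qquad(n\to\infty).
\]
This proves \eqref{tail}.
\end{proof}

If $\varsigma>1/\pi$, take $\lambda=2$ in Lemma \ref{L:tail}. Then \eqref{necessary} excludes mean-square flocking.

Now assume $(\mathcal F1)$, fix $\lambda\in(2/(\pi\varsigma),\gamma)$, and take the history of Lemma \ref{L:tail}. Suppose that $\cE(t)\le Ct^{-\gamma}$. Then $\E V_t\le Ct^{-\gamma}$, so Lemma \ref{L:energy} and \eqref{loc} show that $\nu$ converges in $L^2$, with
\[
\E|\nu_\infty-\nu_t|^2=\varsigma\,\E\int_{t-\tau}^\infty f_s^2\dd s\le Ct^{-\gamma}.
\]
For $\theta>1$, Proposition \ref{P:mom} with large $p$ gives $\mathbb P(|y_{t-\tau}|>t^\theta)\le Ct^{-\gamma}$. Also $\mathbb P(|w_t|>1)\le Ct^{-\gamma}$. Combining the three bounds, we find
\[
\mathbb P(|\nu_\infty|>\theta\log t+C)\le Ct^{-\gamma}\qquad\text{for large }t .
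\]
Choosing $\theta<\gamma/\lambda$ gives $\E\exp(\lambda|\nu_\infty|)<\infty$. By Jensen's inequality, this contradicts Lemma \ref{L:tail}.\qed

\section{Conclusion}\label{sec:8}
For $2\tau+\sigma<2$ we have found the optimal mean-square alignment rate under $p$-th moment assumptions for all $0<\beta\le1$, and the optimal moment order for cohesion for $0<\beta<1$. At $\beta=1$, mean-square flocking holds uniformly in $N$ for small delay and noise, and it can fail for $\sigma>1/\pi$.

We have not determined the exact parameter thresholds. For $0<\beta<1$ we do not claim that the region $2\tau+\sigma<2$ is maximal. For $\beta=1$ a gap remains between the constant $c_*$ and the obstruction at $1/\pi$. The different mechanisms used for $\tau=0$ and $\tau>0$ in Lemma \ref{L:tail} give the same constant, which suggests that $1/\pi$ may be the true threshold for small delays.

\begin{thebibliography}{99}
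\bibitem{Bo} J.-M. Bony, \emph{Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann en dimension 1 d'espace}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1987), Exp.~XVI, 1--10.
\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control \textbf{52} (2007), 852--862.
\bibitem{EHS} R. Erban, J. Haskovec and Y. Sun, \emph{A Cucker--Smale model with noise and delay}, SIAM J. Appl. Math. \textbf{76} (2016), 1535--1557.
\bibitem{HKPZ} S.-Y. Ha, J. Kim, J. Park and X. Zhang, \emph{Complete cluster predictability of the Cucker--Smale flocking model on the real line}, Arch. Ration. Mech. Anal. \textbf{231} (2019), 319--365.
\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. \textbf{7} (2009), 297--325.
\bibitem{HW} S.-Y. Ha and X. Wang, \emph{On the weak flocking of the kinetic Cucker-Smale model in a fully non-compact support setting}, arXiv:2507.07493.
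\bibitem{HWWZ} S.-Y. Ha, X. Wang, C. Wu and F. Zeng, \emph{Quantitative flocking of Cucker-Smale flocks under time-delay and noise}, arXiv:2611.16613.
\bibitem{HM} J. Haskovec and I. Markou, \emph{Asymptotic flocking in the Cucker-Smale model with reaction-type delays in the non-oscillatory regime}, arXiv:1810.01084.
\bibitem{Ma} I. Markou, \emph{Weak and sharp stretched-exponential flocking in the kinetic Cucker-Smale model with noncompactly supported initial data}, arXiv:2611.02232.
\bibitem{Mo} N. Moini, \emph{Kinetic interaction Morawetz and concentration estimates}, arXiv:2109.05004.
\bibitem{ZLZ} X. Zong, T. Li and J.-F. Zhang, \emph{Consensus conditions of continuous-time multi-agent systems with time-delays and measurement noises}, arXiv:1602.00069.
\end{thebibliography}

\end{document}
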